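# Supersymmetry: how heavy can it be after the Higgs discovery?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The measured Higgs mass drives the Standard Model quartic coupling negative at high energies, while supersymmetry makes it non-negative at tree level. The resulting upper limits on the superpartner scale have been obtained from special spectra or from scans. We derive a lower bound on the complete one-loop matching condition of the MSSM, valid for arbitrary flavour mixing, phases, trilinear couplings and $\tan\beta$. It assumes only that the tree-level vacuum is stable and that an explicit perturbativity condition holds. The bound depends on a single mass ratio, and its constants are optimal. For central Standard Model inputs, it puts the lightest heavy scalar below about $2\times10^{11}$ GeV unless an electroweakino is heavier than that scalar. Reaching the GUT scale takes a mass ratio of order $10^3$. We also show that stability cannot be weakened to a long lifetime. Degenerate superpartners at $10^{16}$ GeV can give the observed Higgs mass in a metastable vacuum that is long-lived at leading semiclassical order.

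## 1 Introduction

In the Minimal Supersymmetric Standard Model (MSSM) the Higgs mass is a prediction, so its measurement constrains superpartners far beyond the reach of colliders. Mummidi, Lamba and Vempati [1] reviewed the constraints and concluded that the data favour a heavy, hierarchical spectrum. For split spectra they quote scalar masses between $10$ and $10^5$ TeV [2]. They also regard supersymmetry at the grand unified (GUT) scale as possible. The present paper concerns the upper end of this range.

Giudice and Strumia [3] and Bagnaschi et al. [4] computed the threshold corrections to the Higgs quartic coupling. Using degenerate spectra and scans over flavour-diagonal parameters, they found upper limits of about $10^8$ GeV in split supersymmetry and of order $10^{10}$ GeV in high-scale supersymmetry. The vanishing of the quartic continues to be used to fix the superpartner scale [5].

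Two ways around these limits are known:

- Pardo Vega and Villadoro [6] reach the GUT scale with sbottom and stau mixing at $\tan\beta\sim200$, at the price of a nearby Landau pole.
- Ellis and Wells [7] reach it with heavy gauginos, and conclude from their scans that large non-degeneracies are needed.

These studies cover a small part of the space of soft terms. They leave open how negative the threshold correction can be.

We answer this question at one loop for stable vacua. Theorem 1 shows that sfermion mixing, flavour violation and phases cannot take the quartic below a floor set by the heaviest electroweakino. Theorem 2 shows that metastable vacua can go below this floor, with small Yukawa couplings and no splitting among the superpartners.

Section 2 derives the bound. Section 3 applies it to split and high-scale spectra and gives the metastable GUT-scale model. Section 4 contains an outlook.

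## 2 Higgs Mass Constraints on the MSSM

### 2.1 The matching condition

We consider the R-parity conserving MSSM with general soft terms. The light doublet is $H=\sin\beta\,H_u+\cos\beta\,\tilde H_d$, where $\tilde H_d$ is the conjugate of $H_d$. The orthogonal doublet $\mathcal H$ has mass $m_A$. As in [4], the mass of $H$ and its mixing with $\mathcal H$ are tuned to zero at zero momentum, which defines $\beta$. We neglect the weak scale in comparison with all superpartner masses.

The spectrum is characterised by three numbers:

- $M$ is the lightest mass among the sfermions and $\mathcal H$.
- $\kappa M=\max(|M_1|,|M_2|,|\mu|)$.
- $\kappa_s$ is the ratio of the heaviest to the lightest sfermion mass.

We write the Standard Model (SM) potential as $\lambda|H|^4$, so our $\lambda$ is half that of [4]. With $\overline{\rm DR}$ couplings at the scale $M$, define

$$
g_Z^2=g^2+g'^2,\qquad G=g_Z^4+2g^4,\qquad c=\cos2\beta,\qquad \lambda_0=\tfrac18g_Z^2c^2 .
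$$

The one-loop matching condition for the $\overline{\rm MS}$ quartic is

$$
Z^2\lambda(M)=\lambda_0+\frac{\Delta_{\rm reg}+\Delta_{\tilde f}+\Delta_A+\Delta_\chi}{16\pi^2},\qquad \Delta_{\rm reg}=-\frac G8 . \tag{1}
$$

Here $Z=1+O(1/16\pi^2)$ is the wave-function factor of $H$, and $\Delta_{\rm reg}$ is the change of scheme in the vector boson loops [4]. The remaining terms come from the sfermions, the heavy Higgs doublet and the electroweakinos. Each is the coefficient of $h^4$ in $16\pi^2V_{1\text{-loop}}$ in the background $H=(0,h)$, with the SM loops subtracted.

We call the vacuum *stable* if the tree-level potential, with parameters at the scale $M$, is non-negative. This is the usual requirement that no deeper charge and colour breaking (CCB) minimum exists [8, 9].

**Theorem 1.** *For any soft terms with a stable vacuum, the matching condition (1) satisfies*

$$
Z^2\lambda(M)\ \ge\ (1-\delta)\,\lambda_0-\frac{G}{16\pi^2}\left(\frac{19}{24}+\frac12\ln\kappa\right), \tag{2}
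$$

*where*

$$
16\pi^2\delta=4\,(18K_u+18K_d+6K_e)\left(1+\tfrac12\ln\kappa_s\right)+3g_Z^2+\frac{4g^4}{g_Z^2}\left(2\ln\kappa+\frac83\right) \tag{3}
$$

*and the $K_f$ are the combinations of couplings in eq. (9). If $\delta\le1$, then for every $\tan\beta$*

$$
Z^2\lambda(M)\ \ge\ -\frac{G}{16\pi^2}\left(\frac{19}{24}+\frac12\ln\kappa\right). \tag{4}
$$

*Equality in (4) is attained for every $\kappa\le1/2$. The coefficient of $\ln\kappa$ is also optimal as $\kappa\to\infty$.*

The condition $\delta\le1$ is a perturbativity condition on the corrections proportional to $\lambda_0$. Suppose that $g_3^2\le1.2$, $g^2\le0.4$, $g'^2\le0.25$, and that all superpotential Yukawa couplings obey $y^2\le0.8$. These values cover $M\gtrsim10^8$ GeV and $1\le\tan\beta\lesssim50$. Then

$$
\delta\le0.283\left(1+\tfrac12\ln\kappa_s\right)+0.013+0.011\max\left(0,\,2\ln\kappa+\tfrac83\right).
$$

This is below one for $\kappa_s\le30$ and $\kappa\le3000$. In (4), the difference between $Z$ and 1 is a two-loop effect.

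We now bound the three terms of (1) in turn.

### 2.2 Sfermions and charge and colour breaking

Consider complex scalars with mass matrix

$$
\mathcal M^2(h)=\mathcal M_0^2+hA+h^2B,
$$

where $A$ and $B$ are Hermitian. They contribute $\int_0^\infty x\,dx\,{\rm Tr}\ln(x+\mathcal M^2)$ to $16\pi^2V_{1\text{-loop}}$, with $x$ the Euclidean momentum squared. Set

$$
P=(x+\mathcal M_0^2)^{-1},\qquad a=P^{1/2}AP^{1/2},\qquad b=P^{1/2}BP^{1/2}.
$$

The $h^4$ term of ${\rm Tr}\ln(1+ha+h^2b)$ is $-\frac12{\rm Tr}\,b^2+{\rm Tr}\,a^2b-\frac14{\rm Tr}\,a^4$. Only the first piece needs renormalisation. In the eigenbasis of $\mathcal M_0^2$ the result is

$$
\Delta=\frac12\sum_{ij}|B_{ij}|^2L(m_i^2,m_j^2)+I,\qquad
I=\int_0^\infty x\,dx\left[{\rm Tr}\,a^2b-\tfrac14{\rm Tr}\,a^4\right], \tag{5}
$$

with

$$
L(m_i^2,m_j^2)=\int_0^1dz\,\ln\frac{zm_i^2+(1-z)m_j^2}{M^2}. \tag{6}
$$

For sfermions $L\ge0$, because none is lighter than $M$. All dependence on the trilinear couplings is in $I$.

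For degenerate stops, $I$ is the familiar function $3y_t^4(X_t^2/M^2-X_t^4/12M^4)$, with $y_t$ the SM top Yukawa coupling. In that case CCB constraints are known to exclude the region where it is negative (see, for example, [10]). The following lemma treats general matrices.

**Lemma 1.** *Let the matrices be $n\times n$, with the spectrum of $\mathcal M_0^2$ in $[m^2,\kappa_s^2m^2]$. Suppose that $\mathcal M^2(h)+\eta h^2\ge0$ for all real $h$, where $\eta\ge0$. Then*

$$
I\ \ge\ -n\,\eta^2\left(1+\tfrac12\ln\kappa_s\right). \tag{7}
$$

*Proof.* Multiplying the hypothesis by $P^{1/2}$ on both sides gives

$$
1-xP+ha+h^2(b+\eta P)\ge0 .
$$

At fixed $x$, work in an orthonormal eigenbasis of $a$, with eigenvalues $\alpha_i$. Let $u_i=xP_{ii}\in(0,1)$. Each diagonal element is a non-negative quadratic in $h$, so its discriminant is non-positive:

$$
b_{ii}\ \ge\ \frac{\alpha_i^2}{4(1-u_i)}-\frac{\eta u_i}{x}.
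$$

In this basis the traces in (5) involve only diagonal elements of $b$. Therefore

$$
{\rm Tr}\,a^2b-\tfrac14{\rm Tr}\,a^4\ \ge\ \sum_i\left[\frac{u_i\,\alpha_i^4}{4(1-u_i)}-\frac{\eta u_i\,\alpha_i^2}{x}\right]\ \ge\ -\frac{\eta^2}{x^2}\sum_iu_i(1-u_i),
$$

where the last step minimises over $\alpha_i^2$.

We have $x/(x+\kappa_s^2m^2)\le u_i\le x/(x+m^2)$. Hence $u_i(1-u_i)$ is at most

- $xm^2/(x+m^2)^2$ for $x\le m^2$;
- $1/4$ for $m^2\le x\le\kappa_s^2m^2$;
- $x\kappa_s^2m^2/(x+\kappa_s^2m^2)^2$ for $x\ge\kappa_s^2m^2$.

Integrated against $dx/x$, these give $\frac12$, $\frac12\ln\kappa_s$ and $\frac12$. ∎

In the background $h$, the sfermion mass matrix splits into seven $6\times6$ blocks and a sneutrino block. The seven are three colours of up squarks, three colours of down squarks, and the charged sleptons. The sneutrino block has $A=0$.

Take a unit vector $\psi=(\psi_L,\psi_R)$ in one of the seven blocks, and let $l=|\psi_L|^2$ and $r=|\psi_R|^2=1-l$. With sfermion fields $\rho\psi$ and $\mathcal H=0$, the tree-level potential is

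$$
V=\lambda_0h^4+\rho^2\,\psi^\dagger\mathcal M^2(h)\psi+\rho^4V_4(\psi). \tag{8}
$$

For a squark block with superfield hypercharges $Y_L$ and $Y_R$,

$$
V_4=\frac{g_3^2}{6}(l-r)^2+|\psi_R^\dagger\,y\,\psi_L|^2+\frac{g^2}{8}l^2+\frac{g'^2}{2}(Y_Ll+Y_Rr)^2 .
$$

For sleptons the first term is absent.

Let $\bar y_f$ be the largest singular value of the superpotential Yukawa matrix. The second term of $V_4$ is at most $\bar y_f^2\,lr$, and $(l-r)^2+4lr=1$. The electroweak terms are convex in $l$, so they are largest at $l=0$ or $l=1$. Thus $V_4\le K_f$, where

$$
\begin{aligned}
K_{u,d}&=\max\left(\frac{g_3^2}{6},\frac{\bar y_{u,d}^2}{4}\right)+\max\left(\frac{g^2}{8}+\frac{g'^2}{72},\frac{2g'^2}{9}\right),\\
K_e&=\frac{\bar y_e^2}{4}+\max\left(\frac{g_Z^2}{8},\frac{g'^2}{2}\right).
\end{aligned} \tag{9}
$$

Now impose $V\ge0$ in (8) at $\rho^2=h^2\sqrt{\lambda_0/K_f}$. If $\lambda_0=0$, take $\rho\to0$ instead. This gives

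$$
\psi^\dagger\mathcal M^2(h)\psi\ \ge\ -2\sqrt{K_f\lambda_0}\;h^2
$$

for every $\psi$. Lemma 1 therefore applies to each block with $\eta^2=4K_f\lambda_0$. Summing over the blocks,

$$
\Delta_{\tilde f}\ \ge\ -4\lambda_0\,(18K_u+18K_d+6K_e)\left(1+\tfrac12\ln\kappa_s\right). \tag{10}
$$

In a stable vacuum, then, sfermions can remove at most a loop-suppressed fraction of the tree-level quartic. At $\tan\beta=1$ they cannot lower it at all.

### 2.3 The heavy Higgs doublet

The Higgs mass matrices have no term linear in $h$, so only the first term of (5) contributes. Real fields count with half the weight. Entries of $B$ between two heavy states multiply $\ln(m_A^2/M^2)\ge0$. Entries between two light states belong to the SM.

The mixed entries come from the term $Z_6|H|^2(H^\dagger\mathcal H+{\rm h.c.})$, with $|Z_6|=\frac14g_Z^2|c\sin2\beta|$. They equal $3Z_6$, $Z_6$ and $Z_6$ for the CP-even, CP-odd and charged fields respectively. Their total contribution is

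$$
6Z_6^2\,L(m_A^2,0)=6Z_6^2\left[\ln(m_A^2/M^2)-1\right].
$$

Hence

$$
\Delta_A\ \ge\ -6Z_6^2\ \ge\ -3g_Z^2\lambda_0 . \tag{11}
$$

At $\tan\beta=1$ we have $Z_6=0$. The heavy CP-even and charged squared masses shift by $g_Z^2h^2/2$ and $g^2h^2/2$, which gives

$$
\Delta_A=\frac G{16}\ln\frac{m_A^2}{M^2}. \tag{12}
$$

### 2.4 Charginos and neutralinos

We use the following theorem of Heinävaara [11]. If $f:\mathbb R\to\mathbb R$ is smooth with $f''''\ge0$, and $X_0,X_1$ are Hermitian matrices, then $h\mapsto{\rm Tr}f(X_0+hX_1)$ has a non-negative fourth derivative.

**Lemma 2.** *Let Weyl fermions have mass matrix $N=N_0+hY$, with $N_0$ invertible and $\|N_0\|\le\bar m$. Their contribution satisfies*

$$
\Delta\ \ge\ -\frac12\left(\ln\frac{\bar m^2}{M^2}+\frac83\right){\rm Tr}\,(Y^\dagger Y)^2 . \tag{13}
$$

*Proof.* Define

$$
\mathcal N=\begin{pmatrix}0&N\\N^\dagger&0\end{pmatrix},\qquad F(z)=z^4\left(\ln\frac{z^2}{M^2}-\frac32\right).
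$$

Then $16\pi^2V_{1\text{-loop}}=-\frac14{\rm Tr}\,F(\mathcal N)$. By taking a limit at the end, we may assume $\|N_0\|<\bar m$.

Let $C=\ln(\bar m^2/M^2)+8/3$ and $f(z)=Cz^4-F(z)$. Then $f''''=24\ln(\bar m^2/z^2)$, which is non-negative for $0<|z|<\bar m$.

To apply the theorem we smooth $f$. Choose a smooth cutoff $0\le\chi\le1$, supported in $(-\bar m,\bar m)$ and equal to one near $[-\|N_0\|,\|N_0\|]$. Let $f_\epsilon$ and its first three derivatives vanish at zero, and set

$$
f_\epsilon''''(z)=24\,\chi(z)\ln\frac{\bar m^2+\epsilon^2}{z^2+\epsilon^2}\ \ge\ 0 .
$$

The $h^4$ coefficient of ${\rm Tr}f_\epsilon(\mathcal N)$ is then non-negative. It is a fixed linear combination of the values of $f_\epsilon$ and its first four derivatives at the eigenvalues of $\mathcal N(0)$. These eigenvalues are non-zero and the logarithm is integrable, so the values converge to those of $f$ as $\epsilon\to0$.

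Thus the $h^4$ coefficient of ${\rm Tr}\,F(\mathcal N)$ is at most that of $C\,{\rm Tr}\,\mathcal N^4$, which is $2C\,{\rm Tr}(Y^\dagger Y)^2$. ∎

For neutralinos, $Y$ has two singular values equal to $g_Z/\sqrt2$. For charginos it has singular values $g\sin\beta$ and $g\cos\beta$, each twice. So ${\rm Tr}(Y^\dagger Y)^2=G/2+g^4c^2$. For all masses and phases we obtain

$$
\Delta_\chi\ \ge\ -G\left(\frac23+\frac12\ln\kappa\right)-\frac{4g^4}{g_Z^2}\left(2\ln\kappa+\frac83\right)\lambda_0 . \tag{14}
$$

Inserting (10), (11) and (14) into (1) proves (2), since $\frac18+\frac23=\frac{19}{24}$.

### 2.5 Optimality

Take $\tan\beta=1$, $M_1=M_2=m>0$ and $\mu>0$. The $h$-dependent fermion masses form three Majorana blocks

$$
X=\begin{pmatrix}m&wh\\wh&\mu\end{pmatrix},\qquad w^2=\frac{g_Z^2}{2},\ \frac{g^2}{2},\ \frac{g^2}{2}.
$$

With $D=(x+m^2)(x+\mu^2)$,

$$
\det(x+X^2)=D+2w^2h^2(x-m\mu)+w^4h^4,\qquad (x-m\mu)^2=D-x(m+\mu)^2 .
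$$

Expanding $-\int x\,dx\,\ln\det(x+X^2)$ and using $\sum w^4=G/4$ gives

$$
\Delta_\chi=-\frac G4\left[L(m^2,\mu^2)+2J\right], \tag{15}
$$

$$
J=(m+\mu)^2\int_0^\infty\frac{x^2\,dx}{D^2}=(m+\mu)^2\left[\frac{m^2+\mu^2}{(m^2-\mu^2)^2}-\frac{2m^2\mu^2\ln(m^2/\mu^2)}{(m^2-\mu^2)^3}\right].
$$

At $m=\mu$ we have $J=4/3$, and (14) is an equality. This case agrees with the degenerate limit of eq. (11) of [4].

Next, give all heavy scalars the mass $M$. Choose trilinear terms proportional to the Yukawa matrices, with $A_f=\mu$, so that the cubic couplings of $H$ to sfermions cancel. Then $\Delta_{\tilde f}=\Delta_A=0$.

We must check that this vacuum is stable. Let $W_u$ and $W_d$ be the sfermion bilinears in the F-terms of $H_u$ and $H_d$. Dropping non-negative terms,

$$
V\ \ge\ M^2|\mathcal H|^2+\sum_{k=u,d}\left(|W_k|^2-2\sqrt2\,\mu\,|\mathcal H||W_k|\right)\ \ge\ (M^2-4\mu^2)|\mathcal H|^2 .
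$$

So the vacuum is stable for $\mu\le M/2$. For $\kappa\le1/2$, the choice $m=\mu=\kappa M$ gives equality in (4).

For larger $\kappa$, take $m=\kappa M$ and $\mu=M/2$. As $\kappa\to\infty$ we have $L-2\ln\kappa\to-1$ and $J\to1$. The value of $16\pi^2Z^2\lambda$ then exceeds the bound by only $5G/12$, so the coefficient of $\ln\kappa$ cannot be reduced. This completes the proof of Theorem 1. ∎

## 3 Supersymmetric Spectra and Models

### 3.1 Split supersymmetry

Here the electroweakinos remain in the low-energy theory, so $\Delta_\chi$ and the last term of (3) are absent. For $\delta\le1$, eqs. (10) and (11) give

$$
Z^2\lambda_{\rm split}(M)\ \ge\ -\frac{G}{128\pi^2}. \tag{16}
$$

Equality holds for degenerate, unmixed scalars at $\tan\beta=1$. This is the boundary condition behind the limit of about $10^5$ TeV quoted in [1–4]. Eq. (16) shows that no choice of scalar masses, flavour mixing or trilinear terms with a stable vacuum lowers it. The limit therefore applies to the lightest heavy scalar of all such spectra.

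### 3.2 High-scale supersymmetry

To turn (4) into numbers we need the running SM quartic. We take $M_t=172.57$ GeV, $m_h=125.20$ GeV and $\alpha_s(M_Z)=0.1180$ [12]. At the Planck mass, the interpolation formulae of [13] give

$$
g'\simeq0.477,\quad g\simeq0.506,\quad g_3\simeq0.487,\quad y_t\simeq0.380,\quad \lambda\simeq-0.0101 .
$$

Table 1 continues these values downwards with the one-loop SM equations, in which

$$
16\pi^2\beta_\lambda=24\lambda^2+\lambda(12y_t^2-9g^2-3g'^2)-6y_t^4+\tfrac38G .
$$

The entries come from a hand integration between the listed scales. They are estimates and are not part of the theorem.

| $M$ (GeV) | $y_t$ | $G$ | $16\pi^2\beta_\lambda$ | $\lambda$ | smallest $\kappa$ allowed by (4) |
|---|---|---|---|---|---|
| $10^{10}$ | 0.530 | 0.448 | −0.306 | +0.0025 | no constraint |
| $10^{12}$ | 0.487 | 0.418 | −0.179 | −0.0044 | $\approx6$ |
| $10^{14}$ | 0.451 | 0.394 | −0.093 | −0.0083 | $\approx160$ |
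| $10^{16}$ | 0.420 | 0.378 | −0.033 | −0.0101 | $\approx10^3$ |
| $M_{\rm Pl}$ | 0.380 | 0.364 | +0.027 | −0.0101 | $\approx10^3$ |

*Table 1: Running SM couplings and the electroweakino hierarchy required by a stable vacuum.*

Interpolating, we find

$$
M\lesssim2\times10^{11}\ {\rm GeV}\quad(\kappa\le1),\qquad M\lesssim2\times10^{12}\ {\rm GeV}\quad(\kappa\le10).
$$

The errors on $M_t$ and $\alpha_s$ shift $\lambda$ by about $0.003$, which changes the required $\kappa$ by a factor of about ten. For the largest ratios, the logarithms of $\kappa$ should also be resummed.

Heavy electroweakinos, the mechanism used in [7], are thus the only way to reach the GUT scale with a stable vacuum and $\delta\le1$. The ratios in Table 1 exceed the values of 20 to 100 used there. At $10^{16}$ GeV, a ratio of 20 gives $\lambda\gtrsim-0.006$, which requires SM inputs away from our central values. The large-$\tan\beta$ route of [6] must violate either stability or $\delta\le1$.

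### 3.3 A metastable vacuum at the GUT scale

Cosmology requires only that our vacuum be long-lived. Metastability bounds on trilinear terms are insensitive to small Yukawa couplings [14], so the light flavours can have large trilinears. Their contributions to $\lambda$ add up. The following theorem gives a bound on the tunnelling action that does not deteriorate as flavours are added.

Consider this spectrum:

- $\tan\beta=1$ and $m_A=10M$.
- All sfermion masses and $\mu$ equal $M$, and $M_1=M_2=\kappa M$ with $\kappa\ge1$.
- $A_t=\mu$, so the stops have no cubic coupling to $H$.
- Each of the other eight charged flavours has a soft trilinear coupling $\sqrt2\,tM$, with $t\ge2y_t$.

We neglect all Yukawa couplings except that of the top.

**Theorem 2.** *For this spectrum,*

$$
16\pi^2Z^2\lambda(M)=-\frac32t^4-G\left[\frac{1-\ln10}{8}+\frac14L(\kappa^2M^2,M^2)+\frac12J\right], \tag{17}
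$$

*where $J$ is evaluated at $m=\kappa M$, $\mu=M$. Every tree-level scalar bounce out of the electroweak vacuum, in the full field space, has action*

$$
S_b\ \ge\ 541/t^2 . \tag{18}
$$

*Proof.* Counting colours, 18 left–right pairs have $B=0$ and eigenvalues $\pm tM$ of $A$. For them, (5) gives

$$
I=-\frac14\cdot36\,t^4M^4\int_0^\infty\frac{x\,dx}{(x+M^2)^4}=-\frac32t^4 .
$$

The stops and sneutrinos contribute nothing. Adding $\Delta_{\rm reg}$, (12) and (15) gives (17).

For the bounce, let $\Phi$ collect all sfermions. Their cubic couplings to $H$ and $\mathcal H$ have modulus at most $tM$; the stop coupling to $\mathcal H$ is $2y_tM$. Since $|Q\cdot H|^2+|H^\dagger Q|^2=|H|^2|Q|^2$,

$$
2|Q\cdot H||U|+2|H^\dagger Q||D|\le|H|\left(|Q|^2+|U|^2+|D|^2\right),
$$

where the norms include colour and flavour. The same estimate holds for the sleptons and for $\mathcal H$. The quartic terms are non-negative, so

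$$
V\ \ge\ M^2|\Phi|^2+m_A^2|\mathcal H|^2-tM\,(|H|+|\mathcal H|)\,|\Phi|^2 . \tag{19}
$$

For a configuration on $\mathbb R^4$, define

$$
p^2=\int|\nabla H|^2,\qquad q^2=\int\left(|\nabla\mathcal H|^2+m_A^2|\mathcal H|^2\right),\qquad E=\int\left(|\nabla\Phi|^2+M^2|\Phi|^2\right).
$$

We need two inequalities. The first is the sharp Sobolev inequality [15], $\sigma\|s\|_4^2\le\|\nabla s\|_2^2$ with $\sigma=8\pi/\sqrt6$.

The second follows Nasibov's method [16]. For $s=|\Phi|$, apply the sharp Hausdorff–Young inequality [17] and then Hölder's inequality:

$$
\|s\|_{8/3}^4\le\frac{(8/5)^5}{(8/3)^3}\,\|\hat s\|_{8/5}^4\le\frac{1728}{3125}\,E^2\left[\int\frac{d^4k}{(M^2+4\pi^2k^2)^4}\right]^{1/2}=\frac{1728}{3125}\,\frac{E^2}{4\sqrt6\,\pi M^2}.
$$

Here $\hat s(k)=\int e^{-2\pi ik\cdot x}s\,d^4x$, and we used $|\nabla|\Phi||\le|\nabla\Phi|$.

Hölder's inequality also gives

$$
\int|H||\Phi|^2\le\|H\|_4\|\Phi\|_{8/3}^2,\qquad \int|\mathcal H||\Phi|^2\le\|\mathcal H\|_2\|\Phi\|_4^2 .
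$$

Combining these with (19), the Euclidean action obeys

$$
S\ \ge\ p^2+q^2+E\,(1-\gamma_1p-\gamma_2q),\qquad \gamma_1^2=\frac{54\,t^2}{3125\pi^2},\qquad \gamma_2^2=\frac{3\,t^2}{3200\pi^2}. \tag{20}
$$

Finally we use the scaling argument of [18]. Let $\phi$ be a bounce with gradient integral $\mathcal T>0$ and potential integral $\mathcal U$. The action of $\phi(x/R)$ is $R^2\mathcal T+R^4\mathcal U$. Stationarity at $R=1$ gives $\mathcal U=-\mathcal T/2$, so $S_b$ is the maximum over $R$.

Since $\mathcal U<0$, eq. (19) shows that $H$ and $\mathcal H$ do not both vanish. Hence $\gamma_1p+\gamma_2q$ grows continuously from $0$ to $\infty$ with $R$. Where it equals one, (20) and the Cauchy–Schwarz inequality give

$$
S_b\ \ge\ p^2+q^2\ \ge\ \frac1{\gamma_1^2+\gamma_2^2}\ >\ \frac{541}{t^2}. \qquad ∎
$$

The usual lifetime criterion is $M^4e^{-S_b}<H_0^4$, with $H_0=1.44\times10^{-42}$ GeV. At $M=10^{16}$ GeV it requires $S_b>533$. Table 2 gives two points that meet it and reproduce the SM quartic.

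| $\kappa$ | $t^2$ | stable floor (4) | $Z^2\lambda$ from (17) | $S_b$ from (18) |
|---|---|---|---|---|
| 1 | 0.97 | −0.0019 | −0.010 | $\ge557$ |
| 10 | 0.86 | −0.0046 | −0.010 | $\ge629$ |

*Table 2: Metastable spectra at $M=10^{16}$ GeV, where the SM value is $\lambda\simeq-0.010$.*

In the first row all superpartners can be degenerate. The large splittings found necessary in [7] are therefore not needed once general trilinear terms and a metastable vacuum are allowed.

Two qualifications apply. The lifetime estimate omits the fluctuation determinant, which could matter given the small margin, especially in the first row. The spectra are also tuned: the large trilinears induce light fermion masses at one loop, which must be cancelled against small tree-level Yukawa couplings.

## 4 Outlook

With a stable vacuum and perturbative couplings, the one-loop Higgs quartic of the MSSM has an optimal floor that depends on the soft terms only through $\kappa$. The upper limits on the superpartner scale therefore extend to arbitrary flavour structure, phases and mixing. For central values of $M_t$ and $\alpha_s$, GUT-scale supersymmetry needs either electroweakinos far heavier than the lightest scalar or a metastable CCB structure. We have given an explicit example of the second possibility.

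Our results are at one loop for the quartic and at leading semiclassical order for the lifetime. Two-loop matching, the fluctuation determinant and the optimal floor among long-lived vacua remain open. The largest uncertainty is experimental, and better measurements of $M_t$ and $\alpha_s$ would sharpen the limits directly.

## References

1. V. S. Mummidi, P. Lamba and S. K. Vempati, *Supersymmetry: A decade after Higgs discovery*, arXiv:2306.05797.
2. A. Arvanitaki, N. Craig, S. Dimopoulos and G. Villadoro, *Mini-Split*, arXiv:1210.0555.
3. G. F. Giudice and A. Strumia, arXiv:1108.6077.
4. E. Bagnaschi, G. F. Giudice, P. Slavich and A. Strumia, *Higgs Mass and Unnatural Supersymmetry*, arXiv:1407.4081.
5. J. Unwin, *Heavy Higgsino Dark Matter at the Scale of the Vanishing Higgs Quartic*, arXiv:2609.28740.
6. J. Pardo Vega and G. Villadoro, arXiv:1504.05200.
7. S. A. R. Ellis and J. D. Wells, *High-scale Supersymmetry, the Higgs Mass and Gauge Unification*, arXiv:1706.00013.
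8. C. Le Mouël, *Optimal Charge and Color Breaking conditions in the MSSM*, hep-ph/0101351.
9. D. Chowdhury, R. M. Godbole, K. A. Mohan and S. K. Vempati, arXiv:1310.1932; N. Blinov and D. E. Morrissey, arXiv:1310.4174.
10. C.-W. Chiang and T. Fukuyama, arXiv:2607.04250.
11. O. Heinävaara, *Tracial Joint Spectral Measures*, arXiv:2310.03227.
12. Particle Data Group, Phys. Rev. D 110 (2024) 030001.
13. D. Buttazzo et al., *Investigating the near-criticality of the Higgs boson*, arXiv:1307.3536.
14. J.-h. Park, *Metastability bounds on flavour-violating trilinear soft terms in the MSSM*, arXiv:1011.4939.
15. T. Aubin, J. Diff. Geom. 11 (1976) 573; G. Talenti, Ann. Mat. Pura Appl. 110 (1976) 353.
16. Sh. M. Nasibov, Soviet Math. Dokl. 40 (1990) 110.
17. W. Beckner, Ann. Math. 102 (1975) 159.
18. S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. 58 (1978) 211.
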